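# A short proof of Trépreau's characterization of Veronese varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trépreau proved that a $q$-regular germ of a projective submanifold is a germ of a Veronese variety if it contains a germ of a rational normal curve of degree $q$ in every tangent direction at one point. We give a one-page proof, in which the homogeneous coordinates of $\mathbb P^n$ are obtained by taking $q$-th roots and performing one division. The only tool beyond linear algebra and basic facts on holomorphic functions is unique factorization of convergent power series.

## 1. The theorem and earlier work

We work over $\mathbb C$ and fix integers $n,q\ge 1$. Submanifolds need not be closed or algebraic.

A *Veronese variety* of dimension $n$ and order $q$ is the image of a map $[F_0:\dots:F_N]\colon\mathbb P^n\to\mathbb P^N$, where the $F_k$ span the space of forms of degree $q$. For $n=1$ it is a *rational normal curve* of degree $q$.

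Let $X\subset\mathbb P^N$ be a germ at $x$ of an $n$-dimensional complex submanifold, with local coordinates $s=(s_1,\dots,s_n)$ centred at $x$. Write the inclusion as $[f_0:\dots:f_N]$, where $f=(f_0,\dots,f_N)$ is holomorphic and $f(x)\ne0$. The osculating space of order $q$ at $x$ is spanned by the vectors $\partial^\alpha f(x)$ with $|\alpha|\le q$. The germ is *$q$-regular* at $x$ if this projective space has the maximal dimension $\binom{n+q}{n}-1$, that is, if these vectors are linearly independent.

**Theorem 1** (Trépreau [T, Théorème 1.2 and Remarque 1.3]). *Let $X$ be $q$-regular at $x$. Suppose that every direction in $\mathbb PT_xX$, or only every direction in a Zariski dense subset, is tangent at $x$ to a rational normal curve of degree $q$ whose germ at $x$ lies in $X$. Then $X$ is a germ of a Veronese variety of order $q$.*

No assumption is made on $N$, or on how the curves depend on their directions.

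**Earlier work.** Bompiani [B], extending a result of C. Segre for $n=q=2$, stated this conclusion under the stronger hypothesis that two general points of $X$ are joined by such a curve. Trépreau [T, §4] discusses that argument and points out an apparent gap for $n\ge3$.

For algebraic varieties, Bompiani's statement was proved by Ionescu [I, Theorem 2.8] and, for arbitrary irreducible curves of degree $q$, by Pirio and Russo [PR, Theorem 2.2]. The latter proof uses osculating projections from two general points, resolution of indeterminacies and rational connectedness. These results do not cover Theorem 1, where $X$ is only a germ and the curves are given at a single point.

The only proof of Theorem 1 that I know of is Trépreau's. It puts a parametrization of $X$ in normal form by induction on the order, using projective transformations, changes of parameters and comparisons of coefficients [T, Lemmes 2.2 and 3.2–3.4]. A second induction treats the Taylor coefficients of a rational normal curve [T, Lemme 2.3].

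**What is new.** The main contribution is the proof of Theorem 1 in Section 2. It needs no induction or normal form, and uses no result from the papers above. It does use the textbook fact that $\mathbb C\{s_1,\dots,s_n\}$ is a unique factorization domain [GH, Chapter 0, §1]. Its first step has a global counterpart in [PR], where the moving part of the system of hyperplane sections with a $q$-fold point is shown to be linearly equivalent to $q$ times a divisor.

Sections 3 and 4 are complements and are not needed for Theorem 1. Section 3 deduces the two-point versions [T, Théorèmes 1.1 and 1.4] without the Chow varieties used in [T]. Section 4 answers the question left open in [T, Remarque 2.5].

## 2. Proof of Theorem 1

If $n=1$, then $X$ is the germ of the given curve. Assume $n\ge2$.

Let $R=\mathbb C\{s_1,\dots,s_n\}$ be the local ring of $X$ at $x$, with maximal ideal $\mathfrak m$. Write $g\equiv h$ if $g-h\in\mathfrak m^{q+1}$. The *initial form* of a nonzero element of $R$ is its nonzero homogeneous part of lowest degree. Put
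$$V=\langle f_0,\dots,f_N\rangle\subset R,$$
where brackets denote linear span. By $q$-regularity, the matrix $(\partial^\alpha f_k(x))_{|\alpha|\le q,\,k}$ has rank $\binom{n+q}{n}$. Thus **$V$ maps onto $R/\mathfrak m^{q+1}$**.

Let $C$ be the germ at $x$ of one of the given curves. Since the curve is rational normal, $V|_C=e\cdot\langle1,\tau,\dots,\tau^q\rangle$ for some local parameter $\tau$ on $C$ and some unit $e$ with $e(x)=1$. Put $\lambda=e^{1/q}$, with $\lambda(x)=1$, and take $t=\lambda\tau$ as the local parameter. Then
$$V|_C=\langle\lambda^q,\ \lambda^{q-1}t,\ \dots,\ \lambda t^{q-1},\ t^q\rangle. \tag{1}$$
Subtracting a constant multiple of $t$ from $\lambda$ preserves (1), so we may assume $\lambda=1+O(t^2)$. Write $s|_C=vt+O(t^2)$, so that $v=(v_1,\dots,v_n)\ne0$ is a tangent vector of $C$. The data $t,\lambda,v$ depend on $C$.

We use two observations.

**(A)** *Two elements of $V|_C$ that agree modulo $t^{q+1}$ are equal.* Indeed, the basis elements in (1) vanish to the distinct orders $0,1,\dots,q$.

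**(B)** *Two elements of $R$ that agree on every $C$ are equal.* Otherwise their difference has an initial form $P\neq0$, of degree $d$ say, and restricts to $P(v)t^d+O(t^{d+1})$ on $C$. Then $P$ vanishes on a Zariski dense set of directions, which is impossible.

### Step 1. There are local coordinates $y_1,\dots,y_n$ with $y_j|_C=v_jt$ for every $C$.

For $1\le i,j\le n$, choose $a_{ij}\in V$ with $a_{ij}\equiv s_i^{q-1}s_j$. Since $t^q\in V|_C$, (A) gives
$$a_{ij}|_C=v_i^{q-1}v_j\,t^q .$$
Hence, by (B),
$$a_{ij}^{\,q}=a_{ii}^{\,q-1}\,a_{jj}. \tag{2}$$

Given $j$, take $i\ne j$. The germs $a_{ii}$ and $a_{jj}$ are coprime, because their initial forms $s_i^q$ and $s_j^q$ are coprime. By (2) and unique factorization, $a_{jj}$ is a unit times a $q$-th power. Units have $q$-th roots, so $a_{jj}=y_j^q$ for some $y_j\in R$.

After multiplying $y_j$ by a $q$-th root of unity, we may assume that its initial form is $s_j$. Thus $y_1,\dots,y_n$ are local coordinates. On $C$ we have $y_j^q=(v_jt)^q$ and $y_j=v_jt+O(t^2)$, so $y_j|_C=v_jt$.

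### Step 2. There is a unit $y_0\in R$ with $y_0|_C=\lambda$ for every $C$ with $v_1\ne0$.

For $j=1,2$, choose $b_j\in V$ with $b_j\equiv y_j^{q-1}$. The function $\lambda t^{q-1}=t^{q-1}+O(t^{q+1})$ lies in $V|_C$, so (A) gives
$$b_j|_C=\lambda\,(v_jt)^{q-1}.$$
Hence, by (B),
$$b_1\,y_2^{q-1}=b_2\,y_1^{q-1}.$$
Since $y_1$ and $y_2$ are coprime, $y_0=b_1/y_1^{q-1}$ belongs to $R$. It restricts to $\lambda$ on every $C$ with $v_1\ne0$. In particular $y_0(x)=1$.

Now discard the curves with $v_1=0$. The remaining directions are still Zariski dense, so (B) still holds.

### Step 3. $V$ equals the space $W\subset R$ of forms of degree $q$ in $y_0,\dots,y_n$.

The functions $z_j=y_j/y_0$, for $1\le j\le n$, are local coordinates, and $W$ is $y_0^q$ times the space of polynomials of degree at most $q$ in $z$. So $W$, like $V$, maps onto $R/\mathfrak m^{q+1}$. Every element of either space is therefore congruent to an element of the other.

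By Steps 1 and 2 and (1), we have $W|_C\subset V|_C$. So if $g\in V$ and $h\in W$ satisfy $g\equiv h$, then $g|_C=h|_C$ for every $C$ by (A), and $g=h$ by (B). This proves $V=W$.

Thus $f_k=F_k(y_0,\dots,y_n)$, where the $F_k$ span the space of forms of degree $q$. Since $[y_0:\dots:y_n]=[1:z_1:\dots:z_n]$ is a local isomorphism from $X$ to $\mathbb P^n$, the germ $X$ is a germ of a Veronese variety of order $q$. ∎

## 3. Curves through two points

The following is [T, Théorème 1.4]. It contains Bompiani's statement [T, Théorème 1.1].

**Corollary 2.** *Let $X\subset\mathbb P^N$ be a connected complex submanifold, $q$-regular at $x$. Suppose that every point of some nonempty open subset of $X$ is joined to $x$ by a rational normal curve of degree $q$ whose germ at $x$ lies in $X$. Then the germ of $X$ at $x$ is a germ of a Veronese variety of order $q$.*

*Proof.* By Theorem 1, it suffices to show that the tangent directions of these curves at $x$ are Zariski dense. Suppose that a nonzero form $P(s)$ vanishes on all of them. Replacing $P$ by $P^q$, we may assume that its degree is a multiple $mq$ of $q$. Then
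$$P=\Phi\big((s^\alpha)_{|\alpha|=q}\big)$$
for some form $\Phi$ of degree $m$. Choose linear forms $L_\alpha$ on $\mathbb C^{N+1}$ with $L_\alpha(f)\equiv s^\alpha$, and put $H=\Phi((L_\alpha)_\alpha)$.

Observation (A) does not use density, and it gives $L_\alpha(f)|_C=v^\alpha t^q$. Hence $H(f)|_C=P(v)t^{mq}=0$. By the identity theorem, the homogeneous polynomial $H$ vanishes on the whole of each curve. It therefore vanishes on an open subset of $X$, and so on $X$. But $H(f)$ has initial form $P\ne0$, a contradiction. ∎

## 4. Curves lying in $q$-planes

Trépreau asks [T, Remarque 2.5] whether the rational normal curves in Bompiani's statement can be replaced by smooth curves spanning spaces of dimension at most $q$; see also [PT, §1.1]. Step 1 leads to a positive answer.

The statement is closely related to Bompiani's general theorem on quasi-asymptotic curves. According to [T, §4.1], the computation for that theorem is carried out in [B] only for $n\le3$. As in [PR], we compare the linear systems attached to different points.

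**Theorem 3.** *Let $X\subset\mathbb P^N$ be a connected complex submanifold of dimension $n\ge2$, $q$-regular at every point. Suppose that each pair $(x,x')$ in some nonempty open subset of $X\times X$ is joined by a connected smooth analytic curve that lies in a $q$-plane and whose germ at $x$ lies in $X$. Then $X$ is an open subset of a Veronese variety of order $q$.*

*Proof.* Let $C$ be the germ at $x$ of such a curve. The space $V|_C$ has dimension at most $q+1$ and maps onto $\mathcal O_{C,x}/\mathfrak m_{C,x}^{q+1}$, so this map is bijective. Thus (A) holds. Moreover $V|_C$ contains an element of order exactly $q$, which we write as $t^q$ for a local parameter $t$.

These two facts suffice for the density argument in Corollary 2, and then for (B) and Step 1. So (A), (B) and Step 1 hold at every point of a nonempty open subset of $X$. By the identity theorem, we may replace $X$ by a small connected open part of this subset and regard $V$ as a space of functions on $X$.

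For $p\in X$, put
$$Y_p=\{h\in\mathcal O_{X,p} : h(p)=0,\ h^q\in V\}.$$
We claim that $Y_p$ is the vector space spanned by the coordinates $y_1,\dots,y_n$ that Step 1 gives at $p$. Let $\ell$ be a linear combination of these coordinates. By (A) and (B), any $g\in V$ with $g\equiv\ell^q$ equals $\ell^q$. Such a $g$ exists, so $\ell\in Y_p$. Conversely, let $h\in Y_p$ have linear part $\ell$. Then $h^q\equiv\ell^q$, so $h^q=\ell^q$, and $h$ is a constant multiple of $\ell$. This proves the claim.

Fix $p$ and a nearby point $p'\ne p$. Choose a basis $y_1,\dots,y_n$ of $Y_p$ such that $y_2,\dots,y_n$ vanish at $p'$ and $y_1$ does not. Then $y_2,\dots,y_n\in Y_{p'}$, and we complete them to a basis of $Y_{p'}$ by a function $y_0$. At $p'$, the functions $y_0,y_2,\dots,y_n$ are coordinates and $y_1$ is a unit. So $[y_0:\dots:y_n]$ identifies a connected neighbourhood $U$ of $p'$ with an open subset of $\mathbb P^n$. On $U$, put
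$$Y=Y_p+Y_{p'}=\langle y_0,\dots,y_n\rangle .$$

Suppose that $h\in Y$ vanishes at a point $r\in U$ with $y_2(r)\ne0$. Write $h=h_1+h_2$ with $h_1\in Y_p$ and $h_2\in Y_{p'}$. By moving a multiple of $y_2$ from one summand to the other, we can make both vanish at $r$. Then both lie in $Y_r$. As $Y_r$ is a vector space, $h\in Y_r$, and so $h^q\in V$.

The nonzero $h$ of this kind are the equations of the hyperplanes meeting a fixed nonempty open subset of $\mathbb P^n$. They form a nonempty open subset of $Y$, so their $q$-th powers span the space $W$ of forms of degree $q$ in $y_0,\dots,y_n$. Hence $W\subset V$.

By (A) and (B), $V$ injects into $\mathcal O_{X,p}/\mathfrak m_p^{q+1}$, so $\dim V\le\binom{n+q}{n}=\dim W$. Therefore $V=W$, and $U$ is open in a Veronese variety of order $q$. By the identity theorem, so is $X$. ∎
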